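\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amssymb,booktabs}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\Hil}[1]{\mathrm{K3}^{[#1]}}
\newcommand{\Kum}{\mathrm{Kum}}
\newcommand{\OG}{\mathrm{OG}}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\tV}{\widetilde{V}}

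\title{Pointless hyperk\"ahler varieties over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a hyperk\"ahler variety of any known deformation type over $\bF_q$ has a
rational point if $q\geq 13$. The case of K3 surfaces is the theorem of Brandhorst--Takada
and Auel--Engel--Kedlaya--Shaikh, whose examples show that $13$ cannot be lowered.
In dimension at least $600$, we show that no condition on $q$ is needed.
We also prove that a hyperk\"ahler fourfold of arbitrary deformation type has a rational
point if $q\notin\{3,7,13\}$.
\end{abstract}

\maketitle

\section{Introduction}
Let $X$ be a smooth projective variety over the field $k=\bF_q$ of characteristic $p$.
We call $X$ a \emph{hyperk\"ahler variety} if there are a complete discrete valuation ring
$R$ with residue field $\overline{k}$, an embedding $R\hookrightarrow\bC$, and a smooth
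projective $R$-scheme $\cX$ with special fiber $X_{\overline{k}}$, such that
$M=\cX\otimes_R\bC$ is an irreducible holomorphic symplectic manifold.
The deformation class of $M$ is called the \emph{type} of $X$. The \emph{known types} are
Beauville's two series $\Hil{n}$ $(n\geq1)$ and $\Kum_n$ $(n\geq2)$, of dimension $2n$,
and O'Grady's types $\OG6$ and $\OG10$. By Deligne's lifting theorem \cite{Del81} and the
classification of surfaces, the hyperk\"ahler varieties of dimension two are exactly the
K3 surfaces.

The geometric Frobenius of $X$ acts on the ring $H^*(M,\bC)$, and its trace is $\#X(k)$.
This paper estimates that trace using only the ring structure, the weights and the
Hodge numbers. For the two infinite series, we compare the cohomology ring with the free
algebra on its generators. The trace on the free algebra is a convergent product, hence
bounded away from zero, and the relations contribute little once $n\geq6$.
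In the remaining dimensions we use the decomposition of $H^*(M,\bC)$ under the
Looijenga--Lunts--Verbitsky algebra. For type $\Hil3$ over $\bF_{13}$ the resulting
expression takes both signs, and we show by an integrality argument that it never vanishes.

A variety without rational points is called \emph{pointless}. Our motivation is the
following conjecture of Bernasconi and Filipazzi \cite{BF25}, which extends one of
Patakfalvi and Zdanowicz.

\begin{conjecture}\label{conj}
In each dimension $d$, pointless geometrically integral smooth projective varieties with
nef anticanonical class exist over only finitely many finite fields.
\end{conjecture}

For $d=2$ everything depends on K3 surfaces, and these were settled by Brandhorst and
Takada and, independently, by Auel, Engel, Kedlaya and Shaikh. Both proofs rely on computers.

\begin{theorem}[{\cite[Theorems 1.2 and 1.3]{BT}, \cite[Theorem 1]{AEKS}}]\label{th:K3}
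Pointless K3 surfaces exist over $\bF_q$ precisely when $q\leq11$.
\end{theorem}

As noted in \cite{AEKS}, the bound $13$ then carries over to the classes of threefolds
treated in \cite{BF25}. In dimension four, Debarre, Laface and Roulleau \cite{DLR17}
proved that a smooth cubic fourfold over $\bF_q$ contains a line if $q\neq3$. Thus its
variety of lines, which is of type $\Hil2$, has a rational point. For smooth proper moduli
spaces of stable sheaves on a K3 surface, Frei \cite{Fre20} showed that the zeta function
is determined by the dimension and the zeta function of the surface. A general variety of
type $\Hil n$ has no such surface attached to it, and the number that replaces the point
count of the surface can be negative \cite{AP}. The Weil bound alone requires $q\geq37$
when $n$ is large.

It is natural to ask whether the bound $13$ persists for hyperk\"ahler varieties of
higher dimension. For the known types it does.

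\begin{theorem}\label{th:main}
Let $X$ be a hyperk\"ahler variety of known type and of dimension $2n$ over $\bF_q$.
If $q\geq13$, then $X(\bF_q)\neq\emptyset$. If moreover $n\geq2$, then
$\#X(\bF_q)>q^{2n}/100$, except possibly when $q=13$ and $X$ is of type $\Hil3$.
\end{theorem}

The case $n=1$ is Theorem~\ref{th:K3}, which also shows that $13$ is the least constant
for which the first assertion holds. The proof for $n\geq2$ is independent of
Theorem~\ref{th:K3} and involves no computer search.
In large dimension the restriction on the field disappears.

\begin{theorem}\label{th:allq}
Let $X$ be a hyperk\"ahler variety of known type and of dimension $2n$ over any finite
field $k$. If $n\geq300$, or if $n+1$ has no prime factor less than $13$, then
$X(k)\neq\emptyset$.
\end{theorem}

Hence, among all pairs consisting of a known type and a finite field, only finitely many
admit a pointless variety. Calabi--Yau hypersurfaces behave differently; see
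Example~\ref{ex:Fermat}.
In dimension four we can drop the assumption on the type.

\begin{theorem}\label{th:fourfolds}
Let $X$ be a hyperk\"ahler fourfold of arbitrary type over $\bF_q$.
\begin{enumerate}
\item If $q\notin\{3,7,13\}$, then $X(\bF_q)\neq\emptyset$.
\item If $b_2(X)=23$ and $q\neq3$, then $X(\bF_q)\neq\emptyset$.
\end{enumerate}
\end{theorem}

\begin{remark}
Two questions remain open. We prove no bound for unknown types of dimension at least six.
We also do not claim that $13$ is optimal for any fixed $n\geq2$; indeed we know no
pointless hyperk\"ahler variety of dimension at least four
(compare Example~\ref{ex:Hilb}).
\end{remark}

The paper is arranged as follows. In \S\ref{sec:LLV}, we recall the
Looijenga--Lunts--Verbitsky decomposition. In \S\ref{sec:Frob}, we deduce formulas and a
congruence for $\#X(k)$. The two infinite series are treated in \S\ref{sec:series}.
The remaining types are treated in \S\ref{sec:low}, which ends with the proofs of the
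three theorems. We close with two examples in \S\ref{sec:examples}.

\subsection*{Use of AI}
This paper was written by an AI model. Every decimal bound in it is the rounded value of
an explicit sum or product and can be checked with a calculator.

\section{The Looijenga--Lunts--Verbitsky decomposition}\label{sec:LLV}
Let $M$ be an irreducible holomorphic symplectic manifold of dimension $2n$. Put
$H=H^*(M,\bC)$, $b_i=\dim H^i$, $V=H^2$ and $b=b_2$. The Beauville--Bogomolov form on $V$
is nondegenerate and satisfies the Fujiki relation
\begin{equation}\label{eq:Fujiki}
\int_M\alpha^{2n}=c\,(\alpha,\alpha)^n\qquad(\alpha\in V)
\end{equation}
with a constant $c\neq0$. Let $\theta$ act on $H^i$ by $i-2n$, and let $L_\alpha$ be
multiplication by $\alpha\in V$. If $(\alpha,\alpha)\neq0$, there is a unique operator
$\Lambda_\alpha$ of degree $-2$ with $[L_\alpha,\Lambda_\alpha]=\theta$. Let $\fg$ be the
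Lie algebra generated by all $L_\alpha$ and $\Lambda_\alpha$.

Let $\tV=\bC\xi_-\oplus V\oplus\bC\xi_+$ be the orthogonal sum of $V$ and a hyperbolic
plane with isotropic basis $\xi_\pm$. For a partition $\mu$ with fewer than $(b+2)/2$
parts, let $V_\mu$ be the representation of $\mathrm{O}(\tV)$ on traceless tensors of
symmetry type $\mu$, and let $\chi_\mu$ be its character. It is irreducible under
$\mathfrak{so}(\tV)$.

\begin{theorem}[{\cite{LL97,Ver96}}]\label{th:LLV}
There is an isomorphism $\fg\cong\mathfrak{so}(\tV)=\bigwedge^2\tV$ which takes $L_\alpha$
to $\xi_+\wedge\alpha$ and $\Lambda_\alpha$ to a fixed multiple of
$\xi_-\wedge\alpha/(\alpha,\alpha)$, and under which $\theta\xi_\pm=\pm2\xi_\pm$.
The subalgebra $\SH\subset H$ generated by $V$ is the unique $\fg$-submodule isomorphic to
$V_{(n)}$. The product map $\Sym^jV\to H^{2j}$ is injective for $j\leq n$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.1 and \S3]{GKLR22}}]\label{th:GKLR}
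For the types listed in Table~\ref{tab}, the $\fg$-module $H$ decomposes as shown there.
\end{theorem}

\begin{table}[ht]
\caption{Decomposition of the cohomology}\label{tab}
\begin{tabular}{lcl}
\toprule
type & $b$ & $H$\\
\midrule
$\Hil3$ & 23 & $V_{(3)}\oplus V_{(1,1)}$\\
$\Hil4$ & 23 & $V_{(4)}\oplus V_{(2,1)}\oplus V_{(2)}\oplus\bC$\\
$\Hil5$ & 23 & $V_{(5)}\oplus V_{(3,1)}\oplus V_{(3)}\oplus V_{(2,1)}\oplus
V_{(1,1)}\oplus V_{(1)}$\\
$\OG6$ & 8 & $V_{(3)}\oplus V_{(1,1,1)}\oplus V_{(1)}^{\oplus135}\oplus\bC^{\oplus240}$\\
$\OG10$ & 24 & $V_{(5)}\oplus V_{(2,2)}$\\
\bottomrule
\end{tabular}
\end{table}

Write $s_\lambda$ for the Schur function of the eigenvalues on $\tV$. Removing traces
from tensors gives $\chi_{(1)}=s_1$ and
\begin{equation}\label{eq:chars}
\begin{gathered}
\chi_{(j)}=s_j-s_{j-2}\ \ (j\geq2),\qquad \chi_{(1,1)}=s_{11},\qquad
\chi_{(1,1,1)}=s_{111},\\
\chi_{(2,1)}=s_{21}-s_1,\qquad \chi_{(2,2)}=s_{22}-s_2,\qquad
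\chi_{(3,1)}=s_{31}-s_1^2+1.
\end{gathered}
\end{equation}

\section{The Frobenius automorphism}\label{sec:Frob}
From now on, $X$ is a hyperk\"ahler variety of dimension $2n$ over $k=\bF_q$, and $M$ is
the complex fiber of a lift. We put
\[ x=q^{-1},\qquad y=q^{-1/2},\qquad \nu=q^{-2n}\,\#X(k). \]
Fix a prime $\ell\neq p$ and an embedding $\bQ_\ell\hookrightarrow\bC$. Smooth and proper
base change identifies $H^*_{\textrm{\'et}}(X_{\overline k},\bQ_\ell)\otimes\bC$ with the
graded algebra $H$. So the geometric Frobenius $F$ is an automorphism of $H$.
By \cite{Del74}, its characteristic polynomial on $H^i$ has integer coefficients, and the
roots have absolute value $q^{i/2}$.

Let $f$ be the semisimple part of the operator that equals $q^{-i/2}F$ on $H^i$. It is an
automorphism of the graded algebra $H$, because these form an algebraic group.
Its eigenvalues have absolute value $1$, and its powers have real trace on each $H^i$.
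It fixes $H^{4n}$ and the class $h\in V$ of an ample divisor on $X$.

\subsection{The trace formula}
The trace formula reads $\#X(k)=\sum_i(-1)^iq^{i/2}\Tr(f|H^i)$. By Poincar\'e duality,
$\Tr(f|H^{4n-i})=\Tr(f^{-1}|H^i)=\Tr(f|H^i)$. Hence
\begin{equation}\label{eq:nu}
\nu=\sum_i(-1)^i\Tr(f|H^i)\,y^i.
\end{equation}

The map $\varphi=f|_V$ is an isometry. Indeed, by \eqref{eq:Fujiki} it multiplies the form
by an $n$-th root of unity, and it fixes $h$, for which $(h,h)\neq0$. Define elements of
$\mathrm{O}(\tV)$ by
\[ \widetilde\varphi=\mathrm{diag}(1,\varphi,1),\qquad
g=\mathrm{diag}(q^{-1},\varphi,q), \]
and put
\[ \sigma_\lambda=x^{|\lambda|}s_\lambda(g),\qquad
P_j=x^j\Tr(g^j)=1+x^{2j}+x^j\Tr(\varphi^j),\qquad z=P_1. \]
These are real numbers. Since $1$ is an eigenvalue of $\varphi$, we have
\begin{equation}\label{eq:tracebound}
2-b\leq\Tr(\varphi^j)\leq b.
\end{equation}

The Lie algebra $\fg$ was used to study Galois actions on $H$ by Floccari \cite{Flo22}.
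The next proposition is a simple form of that idea which needs no extension of $k$.

\begin{proposition}\label{prop:formula}
Suppose that $n\geq2$.
\begin{enumerate}
\item For any type, we have
\[ \bigl|\nu-(\sigma_n-x^2\sigma_{n-2})\bigr|\leq\sum_i(b_i-\dim\SH^i)\,y^i. \]
\item If $H=\bigoplus_\mu V_\mu^{\oplus m_\mu}$ is one of the modules in Table~\ref{tab},
then
\[ \nu=x^n\sum_\mu w_\mu\,\chi_\mu(g), \]
where $w_{(n)}=1$ and each $w_\mu$ is a sum of $m_\mu$ numbers of absolute value $1$.
\end{enumerate}
\end{proposition}
\begin{proof}
We have $fL_\alpha f^{-1}=L_{\varphi\alpha}$, and hence
$f\Lambda_\alpha f^{-1}=\Lambda_{\varphi\alpha}$. By Theorem~\ref{th:LLV}, conjugation by
$f$ on $\fg$ agrees with conjugation by $\widetilde\varphi$. Since $\widetilde\varphi$ acts
on $V_\mu$, it follows that $f$ preserves the isotypic component $V_\mu\otimes W_\mu$ of $H$.
By Schur's lemma, $f$ acts there as $\widetilde\varphi\otimes\omega_\mu$ for some
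$\omega_\mu\in\mathrm{GL}(W_\mu)$. The eigenvalues of $\omega_\mu$ have absolute value $1$,
since those of $f$ and $\widetilde\varphi$ do. Also $\omega_{(n)}=1$, since $f$ fixes
$1\in H^0$, which corresponds to $\xi_-^n$.

The component $V_\mu\otimes W_\mu$ lies in even degrees, and its contribution to $\#X(k)$
is the trace of $q^nq^{\theta/2}f$. This trace is $q^n\chi_\mu(g)\Tr(\omega_\mu)$, which
proves (2). In particular, $\SH$ contributes $x^n\chi_{(n)}(g)=\sigma_n-x^2\sigma_{n-2}$
to $\nu$, whatever the type. Bounding the trace of $f$ on $H^i/\SH^i$ by the dimension, and
replacing $i$ by $4n-i$, gives (1).
\end{proof}

We will use the expansions of Schur functions in power sums:
\begin{equation}\label{eq:schur}
\begin{gathered}
2\sigma_2=z^2+P_2,\qquad 2\sigma_{11}=z^2-P_2,\qquad 3\sigma_{21}=z^3-P_3,\\
6\sigma_3=z^3+3zP_2+2P_3,\qquad 6\sigma_{111}=z^3-3zP_2+2P_3,\\
8\sigma_{31}=z^4+2z^2P_2-P_2^2-2P_4,\qquad 12\sigma_{22}=z^4-4zP_3+3P_2^2,\\
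24\sigma_4=z^4+6z^2P_2+8zP_3+3P_2^2+6P_4,\\
120\sigma_5=z^5+10z^3P_2+20z^2P_3+z(15P_2^2+30P_4)+20P_2P_3+24P_5.
\end{gathered}
\end{equation}
If $q\geq13$ and $b\leq24$, then \eqref{eq:tracebound} gives
\begin{equation}\label{eq:ranges}
\begin{gathered}
-0.69\leq z\leq2.86,\qquad 0.869\leq P_2\leq1.143,\\
|P_3-1|\leq0.011,\qquad |P_4-1|\leq0.001,\qquad |P_5-1|\leq0.001.
\end{gathered}
\end{equation}

\subsection{A congruence}
The following proposition extends to all hyperk\"ahler varieties an argument of Kedlaya for
lines on cubic fourfolds; see \cite[\S5]{DLR17}.

\begin{proposition}\label{prop:cong}
Put $a=\Tr(F|H^2)\in\bZ$. Then $q\det(T-\varphi)\in\bZ[T]$, and
\[ \#X(k)\equiv1+a+\dots+a^n\pmod q. \]
\end{proposition}
\begin{proof}
Let $D^i$ be the $i$-th rational crystalline cohomology of $X_{\overline k}$, with the
Hodge filtration given by the generic fiber of $\cX$. By \cite{Fal89}, $D^i$ is an
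admissible filtered Frobenius module, and the cup product is a morphism of such modules.
Admissibility is preserved by tensor products and cokernels, and it implies that the Newton
polygon lies on or above the Hodge polygon \cite{Fon94}. By \cite{KM74}, the Newton slopes
of $D^i$ are the $p$-adic valuations of the eigenvalues of $F$ on $H^i$, normalized so that
$q$ has valuation $1$.

The Hodge slopes of $D^2$ are $0,1,\dots,1,2$. Hence the coefficient of $T^j$ in
$\det(1-TF|H^2)\in\bZ[T]$ is divisible by $q^{j-1}$ for $j\geq1$. This proves the first
assertion. It also shows that $\det(1-TF|H^2)\equiv1-aT\pmod q$. Inverting this power
series, we get $\Tr(F|\Sym^jH^2)\equiv a^j\pmod q$.

Let $E^i=\Sym^{i/2}D^2$ if $i$ is even and at most $2n$, and let $E^i=0$ otherwise.
The product map $E^i\to D^i$ is injective by Theorem~\ref{th:LLV}. It is an isomorphism on
the graded pieces of Hodge slope $0$, because the algebra $H^*(M,\mathcal O_M)$ is
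$\bC[\tau]/(\tau^{n+1})$ with $\tau$ in degree $2$. So all Hodge slopes of $D^i/E^i$ are at
least $1$, and hence so are its Newton slopes. Thus $\Tr(F|H^i)$ is congruent modulo $q$ to
$a^{i/2}$ if $i$ is even and at most $2n$, and to $0$ otherwise. Now apply the trace formula.
\end{proof}

\section{The two infinite series}\label{sec:series}
In this section, we bound $\nu$ from below by means of generators of the ring $H$.
We write $P(M,y)=\sum_ib_iy^i$ for the Poincar\'e polynomial, and regard $y$ and $x=y^2$ as
variables where convenient.

\subsection{Comparison with a free algebra}
For a bounded sequence $(\gamma_i)_{i\geq2}$ of nonnegative integers, put
\[
B(y)=\frac{\prod_{i\text{ odd}}(1+y^i)^{\gamma_i}}{\prod_{i\text{ even}}(1-y^i)^{\gamma_i}},
\qquad
m(y)=\frac{1+y^2}{1-y^2}\cdot
\frac{\prod_{i\text{ odd}}(1-y^i)^{\gamma_i}}{\prod_{i\text{ even}}(1+y^i)^{\gamma_i}}.
\]

\begin{lemma}\label{lem:free}
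Suppose that the algebra $H$ is generated by homogeneous elements, at most $\gamma_i$ of
which have degree $i$, and that $\gamma_2\geq4$. Put
\[ \Phi(y)=m(y)-\bigl(B(y)-P(M,y)\bigr). \]
Then $\nu\geq\Phi(q_0^{-1/2})$ whenever $2\leq q_0\leq q$.
\end{lemma}
\begin{proof}
Let $H^+$ be the ideal of elements of positive degree. Since $f$ is semisimple, $(H^+)^2$
has an $f$-stable graded complement $Q$ in $H^+$. We have $\dim Q^i\leq\gamma_i$, and
$h\in Q^2$ because $H^1=0$. Enlarge $Q^i$ to dimension $\gamma_i$ by adding vectors that
are fixed by $f$ and are sent to zero in $H$. The free graded-commutative algebra on $Q$ has
Hilbert series $B$ and maps $f$-equivariantly onto $H$. The kernel has Hilbert series
$B(y)-P(M,y)$, and the eigenvalues of $f$ on it have absolute value $1$. So
\eqref{eq:nu} gives
\[
\left|\nu-\frac{\prod_{i\text{ odd}}\det(1-y^if|Q^i)}
{\prod_{i\text{ even}}\det(1-y^if|Q^i)}\right|\leq B(y)-P(M,y).
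\]
As $f$ has the eigenvalue $1$ on $Q^2$, the quotient has absolute value at least $m(y)$.
Hence $\nu=|\nu|\geq\Phi(q^{-1/2})$. Finally, $\Phi$ is decreasing on $(0,2^{-1/2}]$:
the series $B(y)-P(M,y)$ has nonnegative coefficients, and $m$ is decreasing there because
$\gamma_2\geq4$.
\end{proof}

Let $S$ be a smooth projective complex surface with Betti numbers $\beta_j$. We need two
facts on its Hilbert schemes. First, by Li--Qin--Wang \cite[Theorem 1.2]{LQW02}, the algebra
$H^*(S^{[N]},\bC)$ is generated by classes of degree $\deg\alpha+2j$, one for each $0\leq j<N$
and each $\alpha$ in a homogeneous basis of $H^*(S,\bC)$. Second, G\"ottsche's formula
\cite{Got90} states that
\[
\sum_{N\geq0}P(S^{[N]},y)\,T^N=\prod_{l\geq1}\prod_{j=0}^4
\bigl(1-(-1)^jy^{2l-2+j}T^l\bigr)^{-(-1)^j\beta_j}.
\]
Let $G(T)=\sum_NG_NT^N$ be this product with the factor $(1-T)^{-1}$ removed. Each $G_N$ is
a polynomial in $y$ with nonnegative coefficients and is divisible by $y^N$. We have
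$P(S^{[N]},y)=G_0+\dots+G_N$. Thus $P(S^{[N]},y)$ increases with $N$, and
\begin{equation}\label{eq:tail}
0\leq G(1)-P(S^{[N]},y)\leq r^{-N-1}G(r)\qquad(1\leq r<y^{-1}).
\end{equation}

We will apply \eqref{eq:tail} with $x=1/2$ and $r=4/3$. Put $u=xr=2/3$. Then
\begin{gather*}
-\sum_{l\geq2}\log(1-2u^l)<4.5,\qquad -\sum_{l\geq1}\log(1-u^l)<2.68,\\
-\sum_{l\geq1}\log(1-u^l/2)<1.13,\qquad \sum_{l\geq1}(y^{-1}+y)u^l<4.25.
\end{gather*}
Hence $\log G(4/3)<5.63+2.68\beta_2+4.25\beta_1$ at $x=1/2$, so that
\begin{equation}\label{eq:G}
G(4/3)<e^{65}\ \text{ for a K3 surface},\qquad
G(4/3)<e^{39}\ \text{ for an abelian surface}.
\end{equation}

\subsection{Hilbert schemes}

\begin{proposition}\label{prop:Hilb}
Let $X$ be of type $\Hil n$. If $n\geq6$ and $q\geq13$, then $\nu>0.01$.
If $n\geq300$, then $\nu>0$ for every $q$.
\end{proposition}
\begin{proof}
Let $S$ be a K3 surface. In Lemma~\ref{lem:free} we may take $\gamma_2=23$, $\gamma_i=24$
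for even $i\geq4$, and $\gamma_i=0$ for odd $i$. Then
\[
B=G(1)=(1-x)^{-23}\prod_{j\geq2}(1-x^j)^{-24},\qquad
m=\frac{1}{(1-x)(1+x)^{22}}\prod_{j\geq2}(1+x^j)^{-24}.
\]
At $x=1/13$ we have $B<7.355$ and $m>0.181$. For $n\geq6$, G\"ottsche's formula gives
\begin{align*}
P(M,y)\geq P(S^{[6]},y)&\geq1+23x+300x^2+2876x^3+22426x^4\\
&\qquad+147431x^5+727606x^6>7.186.
\end{align*}
So $\Phi>0.012$ at $x=1/13$, which proves the first assertion.

At $x=1/2$ we have $m\geq2\cdot(3/2)^{-22}e^{-12}>e^{-20.3}$. For $n\geq300$,
\eqref{eq:tail} and \eqref{eq:G} give $B-P(M,y)<e^{65}(3/4)^{301}<e^{-21.5}$.
So $\Phi>0$ at $x=1/2$.
\end{proof}

\subsection{Generalized Kummer varieties}
Let $S$ be an abelian surface, put $N=n+1$, and let $K\subset S^{[N]}$ be the generalized
Kummer variety of dimension $2n$. The translation map $S\times K\to S^{[N]}$ is a Galois
cover with group $\Gamma=S[N]$, and $\Gamma$ acts trivially on $H^*(S)$. Hence
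$H^*(S^{[N]})\cong H^*(S)\otimes H^*(K)^\Gamma$. Thus $H^*(K)^\Gamma$ has Poincar\'e
polynomial
\[ A_N(y)=(1+y)^{-4}P(S^{[N]},y). \]
It is a quotient of $H^*(S^{[N]})$ with nothing in degree $1$. So it is generated by $7$
classes of degree $2$ and at most $8$ classes in each higher degree.

Let $B_0$ and $m_0$ be the functions $B$ and $m$ for the sequence $7,8,8,\dots$. Then
$B_0=(1+y)^{-4}G(1)$. Therefore $A_N\leq B_0$, and $A_N$ agrees with $B_0$ modulo $y^{N+1}$.
The formula of G\"ottsche and Soergel \cite{GS93}, in the form given in
\cite[Theorem 1.1(2)]{GKLR22}, is
\begin{equation}\label{eq:GS}
P(K,y)=\sum_{d\mid N}J_4(d)\,x^{N-N/d}A_{N/d}(y),
\end{equation}
where $J_4(d)\leq d^4$ is the number of elements of order $d$ in $(\bZ/d\bZ)^4$.

\begin{proposition}\label{prop:Kum}
Let $X$ be of type $\Kum_n$. If $n\geq4$ and $q\geq13$, then $\nu>0.1$.
If $n\geq300$, then $\nu>0$ for every $q$.
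\end{proposition}
\begin{proof}
Write $P(K,y)-A_N(y)=\sum_iv_iy^i$. By \eqref{eq:GS}, we have $v_i=0$ for $i<N$, and
\[ \sum_iv_iy^i\leq B_0\,\Sigma,\qquad\text{where }\
\Sigma=\sum_{d\mid N,\ d>1}d^4x^{N-N/d}. \]
Adding a basis of a graded complement of $H^*(K)^\Gamma$ to the generators above, we may
take $\gamma_2=7$ and $\gamma_i=8+v_i$ for $i\geq3$ in Lemma~\ref{lem:free}. (We do not need
$f$ to preserve $H^*(K)^\Gamma$.) Put $\kappa=B_0\Sigma/(1-y^N)$. Then $B\leq B_0e^\kappa$
and $m\geq m_0e^{-\kappa}$, so
\[ \Phi\geq m_0e^{-\kappa}-B_0(e^\kappa-1)-(B_0-A_N). \]

Let $x=1/13$ and $N\geq5$. We have $m_0>0.547$, $B_0<2.215$ and
\[ A_N\geq1+7y^2+8y^3+36y^4+64y^5>2.027. \]
The exponent $N-N/d$ is at least $3$, $4$, $6$ for $d=2,3,4$ respectively, and at least
$d-1$ in general. Hence
\[ \Sigma\leq16x^3+81x^4+256x^6+\sum_{d\geq5}d^4x^{d-1}<0.0362. \]
So $\kappa<0.081$ and $e^\kappa<1.085$, which gives $\Phi>0.12$.

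Let $x=1/2$ and $N\geq301$. We have $m_0>e^{-15}$, $B_0<e^{15}$ and
$\Sigma\leq N^52^{-N/2}<e^{-75.5}$. So $\kappa<e^{-60}$ and $B_0(e^\kappa-1)<e^{-44}$.
By \eqref{eq:tail} and \eqref{eq:G}, we have $B_0-A_N<e^{39}(3/4)^{302}<e^{-47}$.
Hence $\Phi>0$.
\end{proof}

\section{The remaining types}\label{sec:low}
In this section, we apply Proposition~\ref{prop:formula} to the types not covered in
\S\ref{sec:series}, and then prove the theorems of the introduction.

\subsection{Dimension four}
Let $n=2$, and put $b'=b_4-b(b+1)/2\geq0$. Salamon's relation \cite{Sal96} reads
\begin{equation}\label{eq:Salamon}
b_3+b'=46+10b-b(b+1)/2.
\end{equation}
By Guan \cite[Main Theorem]{Gua01}, either $b=23$ or $3\leq b\leq8$; moreover $b_3\leq60$ if
$b=4$, and $b_3\leq36$ if $5\leq b\leq8$.

\begin{proposition}\label{prop:four}
Let $n=2$.
\begin{enumerate}
\item If $b=23$, then $2\nu\geq1-23x^2$.
\item If $X$ is of type $\Kum_2$ and $q\geq13$, then $\nu>0.01$.
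\item If $b\leq8$ and $q\geq19$, then $\nu>0$.
\end{enumerate}
\end{proposition}
\begin{proof}
Proposition~\ref{prop:formula}(1) gives $\nu\geq\Theta-\Delta$, where
\[ \Theta=\tfrac12(z^2+P_2)-x^2,\qquad \Delta=b_3(y^3+y^5)+b'x^2. \]
By \eqref{eq:tracebound}, we have $z\geq1-(b-2)x+x^2$ and $P_2\geq1-(b-2)x^2$.

If $b=23$, then $\Delta=0$ by \eqref{eq:Salamon}, and (1) follows.
In (2) we have $(b,b_3,b')=(7,8,80)$, $z\geq105/169$ and $P_2\geq164/169$. So
$\Theta>0.672$ and $\Delta<0.658$.
In (3) we have $y^3+y^5<0.01272$ and $x^2<0.00278$, which yields the following bounds.
\[
\begin{array}{c|cccc}
b & b_3+b' & b_3 & \Theta & \Delta\\ \hline
3 & 70 & \leq70 & >0.94 & <0.90\\
4 & 76 & \leq60 & >0.89 & <0.81\\
5,6,7,8 & \leq90 & \leq36 & >0.72 & <0.61
\end{array}
\]
In each row $\Theta>\Delta$.
\end{proof}

\subsection{Dimension six}

\begin{proposition}\label{prop:six}
Let $X$ be of type $\Kum_3$ or $\OG6$. If $q\geq13$, then $\nu>0.02$.
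\end{proposition}
\begin{proof}
For $\Kum_3$, the Betti numbers $b_0,\dots,b_6$ are $1,0,7,8,51,56,458$ by \eqref{eq:GS}.
So the right-hand side in Proposition~\ref{prop:formula}(1) is
\[ 8(y^3+y^9)+23(y^4+y^8)+56(y^5+y^7)+374y^6<0.58. \]
On the other hand $z>0.615$, $P_2-2x^2>0.958$ and $P_3>0.99$. Hence
\[ \sigma_3-x^2z=\tfrac16\bigl(z^3+3z(P_2-2x^2)+2P_3\bigr)>0.66, \]
and $\nu>0.08$.

For $\OG6$ we have $z>0$, and Proposition~\ref{prop:formula}(2) gives
$\nu\geq\sigma_3-|\sigma_{111}|-136x^2z-240x^3$. By \eqref{eq:schur}, this says that
\begin{equation}\label{eq:OG6}
\nu\geq\min\Bigl\{z(P_2-136x^2),\ \tfrac13(z^3+2P_3)-136x^2z\Bigr\}-240x^3.
\end{equation}
The eigenvalues of $\varphi$ are $1$, $\pm1$ and three pairs $\lambda_j,\lambda_j^{-1}$.
Put $t=\max\{0,-\Tr\varphi\}\in[0,6]$. If $t>0$, then
$\sum_j(\lambda_j+\lambda_j^{-1})\leq-t$. So the Cauchy--Schwarz inequality gives
\[ \Tr(\varphi^2)=\sum_j(\lambda_j+\lambda_j^{-1})^2-4\geq t^2/3-4, \]
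and this also holds if $t=0$. Thus the first term of the minimum is at least
\[ (1-xt)\bigl(1-x^2(140-t^2/3)\bigr)\geq\frac{(13-t)(29+t^2/3)}{13^3}\geq\frac{287}{13^3}. \]
The last inequality holds because $(13-t)(29+t^2/3)$ is decreasing in $t$. Minimizing over
$z\geq0$ shows that the second term is at least
$\frac23(1-6x^3-136^{3/2}x^3)>402/13^3$. Hence $\nu\geq47/13^3>0.02$ by \eqref{eq:OG6}.
\end{proof}

For type $\Hil3$ the absolute values of the eigenvalues do not suffice when $q=13$.
We pass to the trace polynomial, as is done for K3 surfaces in \cite[\S4]{BT}.

\begin{proposition}\label{prop:cube}
Let $X$ be of type $\Hil3$. If $q\geq16$, then $\nu>0.1$. If $q=13$, then $\nu\neq0$.
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:formula}(2), there is $w\in\bC$ with $|w|=1$ such that
\begin{equation}\label{eq:cube}
6\nu=z^3+3zP_2+2P_3-6x^2z+3wx(z^2-P_2).
\end{equation}
We use \eqref{eq:ranges}. If $z\geq0$, then
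\[ 6\nu\geq z(z^2-3xz+3P_2-6x^2)+2P_3-3xP_2>1.71. \]
If $z\leq0$, then $0<P_2-z^2\leq P_2$, and so
\[ 6\nu\geq z^3+3.43z+1.71. \]
If $q\geq16$, then $z\geq1-21/16$, and we obtain $6\nu>0.6$.

Suppose that $q=13$ and $\nu=0$. The two estimates force $z<-0.46$. Then $z^2\neq P_2$,
so \eqref{eq:cube} shows that $w$ is real, that is, $w=\pm1$. Remove one eigenvalue $1$ of
$\varphi$, and let $s$ be the sum of $1+\operatorname{Re}\lambda$ over the other $22$
eigenvalues $\lambda$. Then $169z=13s-103$, so $13s<25.3$. In particular $s<2$, and none of
these eigenvalues equals $1$. They therefore form $11$ pairs $\lambda_j,\lambda_j^{-1}$.

Put $Y_j=2+\lambda_j+\lambda_j^{-1}\geq0$, and let $c_i$ be $13$ times the $i$-th elementary
symmetric function of $Y_1,\dots,Y_{11}$. Then
\[ \frac{13\det(T-\varphi)}{T-1}=\sum_{i=0}^{11}(-1)^ic_i\,T^i(T+1)^{22-2i}. \]
The left side lies in $\bZ[T]$ by Proposition~\ref{prop:cong}. Hence the $c_i$ are
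nonnegative integers. They satisfy
\begin{equation}\label{eq:ci}
c_1=13s\leq25,\qquad c_2\leq c_1^2/26,\qquad c_3\leq c_1^3/1014.
\end{equation}
With $U=T/(1+T)^2$, we have
\[ \sum_{j\geq0}s_j(g)T^j=\frac1{\det(1-Tg)}
=\frac{D(T)}{1-\frac{c_1}{13}U+\frac{c_2}{13}U^2-\frac{c_3}{13}U^3+\cdots}, \]
where
\begin{align*}
D(T)&=\frac1{(1-13T)(1-T/13)(1-T)(1+T)^{22}}\\
&=1-\frac{103}{13}T+\frac{21529}{13^2}T^2-\frac{259687}{13^3}T^3+\cdots.
\end{align*}
Comparing coefficients and using $s_{11}=s_1^2-s_2$, we find
\begin{align*}
13\,s_1(g)&=c_1-103,\\
13^2s_{11}(g)&=-10920-77c_1+13c_2,\\
13^3s_3(g)&=c_1^3-155c_1^2+24714c_1-259687+13(155-2c_1)c_2+169c_3.
\end{align*}
Since $\#X(k)=13^3\bigl(s_3(g)-s_1(g)+ws_{11}(g)\bigr)$, we arrive at
\begin{equation}\label{eq:dioph}
0=C_w(c_1)+13(155+13w-2c_1)\,c_2+169c_3,
\end{equation}
where
\begin{align*}
C_{1}(c)&=c^3-155c^2+23544c-384240,\\
C_{-1}(c)&=c^3-155c^2+25546c-100320.
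\end{align*}
Both polynomials are increasing, and both are congruent to $(c+1)(c-5)(c-8)$ modulo $13$.
Thus $c_1\in\{5,8,12,18,21,25\}$.

The last two terms of \eqref{eq:dioph} are nonnegative, so $C_w(c_1)\leq0$. As
$C_{-1}(5)=23660$ and $C_1(21)=51090$, we must have $w=1$ and $c_1\leq18$.
If $c_1\leq12$, then $c_2\leq5$ and $c_3\leq1$ by \eqref{eq:ci}. Since $C_1(12)=-122304$,
the right side of \eqref{eq:dioph} is then at most $-122304+13\cdot168\cdot5+169<0$.
Hence $c_1=18$. Now $C_1(18)=-4836$, and \eqref{eq:dioph} becomes
\[ 132c_2+13c_3=372. \]
This forces both $c_2\leq2$ and $c_2\equiv4\pmod{13}$, a contradiction.
\end{proof}

\subsection{Dimensions eight and ten}
Put $\zeta=\max\{1,z\}$.

\begin{lemma}\label{lem:sigma}
If $q\geq13$ and $b\leq24$, then $\sigma_4\geq0.08\,\zeta^4$ and $\sigma_5\geq0.08\,\zeta^4$.
\end{lemma}
\begin{proof}
We insert \eqref{eq:ranges} into \eqref{eq:schur}. For $|z|\leq1$, we get
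$24\sigma_4\geq5.2z^2-8.1|z|+8.25>5$. For $1\leq z\leq2.86$, we get
\[ 24\sigma_4/z^4\geq1+5.2z^{-2}+7.9z^{-3}+8.25z^{-4}>2. \]
For $-0.69\leq z\leq0$, the first three terms of $120\sigma_5$ add up to at least $11.5z^2$.
Hence
\[ 120\sigma_5\geq11.5z^2+49.7z+41.1>12. \]
For $z\geq0$, we have $120\sigma_5\geq z^5+8.69z^3+19.7z^2+41z+41$. This suffices if
$z\leq1$. For $1\leq z\leq2.86$, we use $z+8.69z^{-1}>5.89$ to obtain
\[ 120\sigma_5/z^4\geq5.89+19.7z^{-2}+41z^{-3}+41z^{-4}>10. \qedhere \]
\end{proof}

\begin{proposition}\label{prop:eight}
Let $X$ be of type $\Hil4$, $\Hil5$ or $\OG10$. If $q\geq13$, then $\nu>0.01$.
\end{proposition}
\begin{proof}
By \eqref{eq:schur} and \eqref{eq:ranges}, the numbers $|\sigma_2|$, $|\sigma_{11}|$,
$|\sigma_3|$ are at most $1.08\,\zeta^4$, and
\[ |\sigma_{21}|\leq0.68\,\zeta^4,\qquad |\sigma_{22}|\leq0.75\,\zeta^4,\qquad
|\sigma_{31}|\leq0.42\,\zeta^4. \]
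For the last bound, note that $8\sigma_{31}$ is the difference of $z^4+2z^2P_2$ and
$P_2^2+2P_4$, both of which lie between $0$ and $3.31\,\zeta^4$.
Proposition~\ref{prop:formula}(2) and \eqref{eq:chars} now show that
$|\nu-\sigma_n|/\zeta^4$ is at most
\[
\begin{array}{ll}
0.68x+2.16x^2+x^3+2x^4 & \text{for }\Hil4,\\
0.42x+2.84x^2+2.08x^3+3x^4+x^5 & \text{for }\Hil5,\\
0.75x+1.08x^2+1.08x^3 & \text{for }\OG10.
\end{array}
\]
Each of these is less than $0.07$ for $x\leq1/13$. We conclude by Lemma~\ref{lem:sigma}.
\end{proof}

\subsection{Proofs}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The case $n=1$ is Theorem~\ref{th:K3}. Types $\Hil2$ and $\Kum_2$ are covered by
Proposition~\ref{prop:four}, types $\Kum_3$ and $\OG6$ by Proposition~\ref{prop:six},
type $\Hil3$ by Proposition~\ref{prop:cube}, and types $\Hil4$, $\Hil5$ and $\OG10$ by
Proposition~\ref{prop:eight}. Propositions~\ref{prop:Hilb} and~\ref{prop:Kum} cover
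$\Hil n$ for $n\geq6$ and $\Kum_n$ for $n\geq4$. In every case with $n\geq2$ we obtained
$\nu>0.01$, apart from type $\Hil3$ with $q=13$, where we obtained $\nu\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:allq}]
For $n\geq300$, apply Propositions~\ref{prop:Hilb} and~\ref{prop:Kum}. Suppose that $n+1$
has no prime factor less than $13$ and that $X$ is pointless. Then $p\leq q\leq11$ by
Theorem~\ref{th:main}, and $p$ divides $1+a+\dots+a^n$ by Proposition~\ref{prop:cong}.
Hence $a^{n+1}\equiv1\pmod p$. As $n+1$ is prime to $p-1$, we get $a\equiv1\pmod p$.
So $p$ divides $n+1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:fourfolds}]
Suppose that $X$ is pointless. By Proposition~\ref{prop:cong}, $q$ divides $1+a+a^2$.
A number of this form is not divisible by $2$, $5$, $9$, $11$ or $17$. Hence
$q\in\{3,7,13\}$ or $q\geq19$. If $b=23$, then Proposition~\ref{prop:four}(1) leaves only
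$q=3$. Otherwise $b\leq8$, and Proposition~\ref{prop:four}(3) excludes $q\geq19$.
\end{proof}

\section{Examples}\label{sec:examples}
The first example shows that the pointless surfaces of Theorem~\ref{th:K3} do not lead to
pointless Hilbert schemes, with one possible exception.

\begin{example}\label{ex:Hilb}
Let $S$ be a K3 surface over $\bF_q$, and let $n\geq2$ with $(n,q)\neq(3,2)$. Then $S^{[n]}$
has a rational point. Indeed, a closed point of degree $d$ supports subschemes of degree any
positive multiple of $d$, so we may assume that $S$ is pointless. Then $a\equiv-1\pmod q$
for $S$ by Proposition~\ref{prop:cong}. The same holds for $S^{[2]}$, whose trace on $H^2$ is
larger by $q$. Hence $\#S^{[2]}(\bF_q)\equiv1\pmod q$, and $S$ has a closed point of
degree $2$. Theorem~\ref{th:K3}, applied over $\bF_{q^3}$ or $\bF_{32}$, gives a closed point
of degree $3$ if $q\geq3$, and of degree $5$ if $q=2$.
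\end{example}

The second example is classical. It shows that neither Theorem~\ref{th:main} nor
Theorem~\ref{th:allq} extends to all varieties with trivial canonical class.

\begin{example}\label{ex:Fermat}
For a prime $p\geq5$, the hypersurface $x_0^{p-1}+\dots+x_{p-2}^{p-1}=0$ in $\bP^{p-2}$ over
$\bF_p$ is smooth and has trivial canonical class. It is pointless, because the left-hand
side counts the nonzero coordinates of a rational point. So the finite set of fields in
Conjecture~\ref{conj} cannot be chosen independently of the dimension.
\end{example}

\end{document}
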